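\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp dimension estimates]{Sharp dimension estimates for surjections with bounded supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_p(X)$ stand for $C_p(X)$ or $C_p^*(X)$, and let $T:D_p(X)\to D_p(Y)$ be a continuous surjection such that each value $T(f)(y)$ depends on at most $m$ values of $f$. Valov proved that $\dim Y\le m\cdot\dim X$ if $T$ is linear. We replace $m\cdot\dim X$ by a finer invariant, which is at most $\dim X^m$ for compact or separable metrizable $X$. We also show that linearity is not needed if $D(X)=C^*(X)$ or $X$ is a Lindel\"of $\Sigma$-space. The estimate is optimal: for all $m$ and $d$ there is an open linear surjection between function spaces of metrizable compacta with $\dim X=d$ and $\dim Y=md$. For arbitrary $X$ linearity cannot be dropped. The same method shows that uniformly continuous surjections between function spaces of metrizable compacta preserve zero-dimensionality and strong countable-dimensionality, which answers a question of G\'orak, Krupski and Marciszewski.
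\end{abstract}

\maketitle

\section{Introduction}
All spaces are Tychonoff, and a \emph{compactum} is a compact metrizable space. The symbol $D(X)$ means either the algebra $C(X)$ of continuous real functions on $X$ or its subalgebra $C^*(X)$ of bounded functions. The subscript $p$ indicates the pointwise topology. In a map $T:D_p(X)\to D_p(Y)$ the two choices are made independently. The dimension $\dim$ is defined by means of finite cozero covers, see \cite{en}.

Linear homeomorphisms \cite{p} and uniform homeomorphisms \cite{gu} of $C_p$-spaces preserve dimension. Linear continuous surjections can raise it: $C_p([0,1])$ maps linearly onto $C_p(Y)$ for every finite-dimensional compactum $Y$ \cite{lmp}, even by an open map \cite{le}. They do preserve zero-dimensionality \cite{llp,kl,ev,v}. In positive dimensions an estimate is available when the supports have at most $m$ points. For $\sigma$-compact spaces and operators with dense image, Zakrzewski \cite{kz} obtained the bound $m\cdot\dim X+m+m!-1$. For linear surjections and arbitrary spaces, Valov \cite[Theorem 1.1]{v} proved that
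\begin{equation}\tag{$*$}
\dim Y\le m\cdot\dim X .
\end{equation}
Leiderman and Valov \cite{lv} proved $(*)$ for certain densely defined linear operators when $X$ is metrizable. We refine $(*)$, prove that the refined bound is optimal, and examine how far linearity is needed.

Supports make sense for any continuous map $T:D_p(X)\to D_p(Y)$, compare \cite{la}. Say that a finite set $K\subset X$ \emph{determines} $y\in Y$ if $T(f)(y)$ depends only on $f|K$. If $K$ and $L$ determine $y$, so does $K\cap L$. Indeed, for $f,f'$ equal on $K\cap L$ there is $f''$ equal to $f$ on $K$ and to $f'$ on $L$. The least determining set is denoted by $\supp(y)$; if there is none, we write $|\supp(y)|=\infty$. For linear $T$ this is the usual support.

Let $d_m(X)$ be the least $n\le\infty$ such that every continuous map from $X$ to a separable metrizable space factors continuously through a separable metrizable space $X_0$ with $\dim X_0^m\le n$. Always $d_m(X)\le m\cdot\dim X$, and $d_m(X)\le\dim X^m$ if $X$ is compact or separable metrizable (Lemma 2.1).

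\begin{thm}
Let $T:D_p(X)\to D_p(Y)$ be a continuous surjection with $|\supp(y)|\le m$ for all $y\in Y$. Assume one of the following:
\begin{itemize}
\item[(a)] $T$ is linear;
\item[(b)] $D(X)=C^*(X)$;
\item[(c)] $X$ is a Lindel\"of $\Sigma$-space.
\end{itemize}
Then $\dim Y\le d_m(X)\le m\cdot\dim X$. In particular, if $X$ is compact or separable metrizable, then $\dim Y\le\dim X^m$, whether or not $T$ is linear.
\end{thm}

Condition (c) covers all $\sigma$-compact spaces and all separable metrizable spaces. The new bound can be much smaller than $(*)$. For every $d\ge2$ there are $d$-dimensional compacta with $\dim X^m=m(d-1)+1$ for all $m$ \cite{dr}, and all finite powers of the Erd\H{o}s space are one-dimensional. For linear maps and metrizable $X,Y$, the bound $\dim X^m$ is implicit in the arguments of \cite{elv,lv}.

The next theorem shows that the bound is attained.

\begin{thm}
For every finite-dimensional compactum $Z$ and every $m\ge1$ there are compacta $X,Y$ and an open continuous linear surjection $T:C_p(X)\to C_p(Y)$ such that $|\supp(y)|=m$ for all $y\in Y$,
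$$\dim X^k=\dim Z^k\ \text{ for all }k,\qquad\text{and}\qquad\dim Y=\dim X^m .$$
In particular, for all $m\ge1$ and $d\ge0$ the largest possible value of $\dim Y$ in Theorem $1.1$, given $\dim X=d$, is exactly $md$.
\end{thm}

We do not claim that the bound is attained for each individual $X$. The closest earlier result is Sternfeld's basic embedding of any $n$-dimensional compactum into a product of $n+1$ dendrites \cite{st}, which gives $\dim Y=m-1$ for $d=1$. Our proof produces an $n$-dimensional compactum basically embedded in a product of only $n$ one-dimensional compacta. A related example is Pol's two-dimensional compactum without rectangles in a product of two one-dimensional compacta \cite{pol}.

Without any of the conditions (a)--(c) there is no estimate at all.

\begin{thm}
There are spaces $X,Y$ with $\dim X=0$ and $\dim Y=\infty$, and a uniformly continuous surjection $T:C_p(X)\to C_p(Y)$, such that $|\supp(y)|=1$ for all $y\in Y$.
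\end{thm}

Our method also applies when the supports are unbounded, or even infinite. The following theorem extends \cite[Theorem 1.3]{v}.

\begin{thm}
Let $T:D_p(X)\to D_p(Y)$ be a continuous surjection. Assume that either
\begin{itemize}
\item[(i)] all supports are finite and one of {\rm(a)--(c)} holds, or
\item[(ii)] $D(X)=C^*(X)$ and $T$ is uniformly continuous.
\end{itemize}
Then $\dim Y\le\sup_kd_k(X)$. In particular, $\dim X=0$ implies $\dim Y=0$. If $X,Y$ are separable metrizable and $X$ is strongly countable-dimensional, then so is $Y$.
\end{thm}

\begin{cor}
Let $X$ be a compactum and $T:C_p(X)\to C_p(Y)$ a uniformly continuous surjection. If $X$ is zero-dimensional or strongly countable-dimensional, then $Y$ has the same property.
\end{cor}

This answers \cite[Question 4.1]{gkm}, repeated in \cite{elv}. The earlier results assume that $T$ is $c$-good \cite{gkm,ev} or inversely bounded \cite{elv}, that is, they require control over the norms of preimages.

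Section 2 passes to separable metrizable spaces and decomposes the image of $Y$ into simple closed pieces. Section 3 contains the lemmas behind Theorem 1.2. The theorems are proved in Section 4.

\section{Countable families of functions and supports}
For separable metrizable spaces we use the subspace, countable sum and product theorems, together with the following facts, see \cite{en}.
\begin{itemize}
\item[(2.1)] If $\Gamma\to Z$ is a closed map with zero-dimensional fibers, then $\dim\Gamma\le\dim Z$.
\item[(2.2)] The limit of an inverse sequence of spaces of dimension $\le n$ has dimension $\le n$.
\end{itemize}
For arbitrary spaces we use the following criterion \cite{p}.
\begin{itemize}
\item[(2.3)] $\dim X\le n$ if and only if $d_1(X)\le n$.
\end{itemize}

\begin{lem}
We have $d_m(X)\le m\cdot\dim X$. If $X$ is separable metrizable or compact, then $d_m(X)\le\dim X^m$.
\end{lem}
\begin{proof}
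The first assertion follows from (2.3) and the product theorem. For separable metrizable $X$ take $X_0=X$.

Let $X$ be compact, $\dim X^m=n$, and let $X\to X_1$ be a map onto a compactum. By Marde\v{s}i\'c's factorization theorem \cite[Theorem 3.4.1]{en}, $X^m\to X_1^m$ factors through a map onto a compactum $Z_1$ with $\dim Z_1\le n$. By the Stone--Weierstrass theorem, $X^m\to Z_1$ factors through $X_2^m$ for some metrizable quotient $X_2$ of $X$ lying over $X_1$. Repeating this gives $X_1^m\leftarrow Z_1\leftarrow X_2^m\leftarrow Z_2\leftarrow\cdots$. For $X_0=\varprojlim X_j$ we have $X_0^m=\varprojlim Z_j$, so $\dim X_0^m\le n$ by (2.2).
\end{proof}

For the rest of this section $T:D_p(X)\to D_p(Y)$ is a continuous surjection. We write $Tf$ for $T(f)$ and $\|\cdot\|$ for the supremum norm. A pair $(N,R)$, where $N\subset X$ and $R\in\N$, is \emph{good} if the norm closure of
$$C^*(Y)\cap\{Tf:f\in D(X),\ |f|\le R\text{ on }N\}$$
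contains a closed ball of $C^*(Y)$. For each good pair we fix such a ball, with center $g_{N,R}$ and radius $r=r_{N,R}>0$.

\begin{lem}
If {\rm(b)} or {\rm(c)} holds, there is a countable family $\E$ of good pairs such that each finite subset of $X$ lies in $N$ for some $(N,R)\in\E$. In case {\rm(b)}, $\E$ can consist of a single pair $(X,R)$.
\end{lem}
\begin{proof}
In case (b) put $\mathcal N=\{X\}$. In case (c), by definition, there are a cover $\mathcal C$ of $X$ by compact sets and a countable family $\mathcal N$ such that, whenever $C\in\mathcal C$ lies in an open set $U$, some $N\in\mathcal N$ satisfies $C\subset N\subset U$. We may assume that both families are closed under finite unions.

Fix a finite set $K\subset X$. In both cases every $f\in D(X)$ is bounded on some $N\in\mathcal N$ containing $K$. So the Banach space $C^*(Y)$ is covered by the countably many sets $\{Tf:|f|\le R\text{ on }N\}$ with $K\subset N\in\mathcal N$ and $R\in\N$. By the Baire theorem one of these pairs is good.
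\end{proof}

In case (a) we put $\E=\varnothing$. The next lemma is a closing-off argument in the manner of \cite{gu,v}. The symbol $\triangle$ denotes the diagonal product.

\begin{lem}
Let $q_1$ and $h_1$ be continuous maps from $X$ and $Y$, respectively, to separable metrizable spaces. There are countable sets $\F\subset D(X)$ and $\G\subset C^*(Y)$ such that $q=\triangle\F$, $h=\triangle\G$, $X_0=q(X)$ and $Y_0=h(Y)$ satisfy:
\begin{itemize}
\item[(1)] $q_1$ factors through $q$, and $h_1$ factors through $h$;
\item[(2)] $\F$ and $\G$ contain the rational constants and are closed under sums, products, $\max$ and $\min$;
\item[(3)] $\G\subset T(\F)$, and $\arctan Tf\in\G$ for all $f\in\F$;
\item[(4)] if $(N,R)\in\E$, $g\in\G$ and $\|g\|\le1$, then some $f\in\F$ satisfies $|f|\le R$ on $N$ and $\|Tf-g_{N,R}-rg\|\le r/4$;
\item[(5)] $\dim X_0^k\le d_k(X)$ for all $k\ge1$.
\end{itemize}
\end{lem}
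\begin{proof}
Embed the ranges of $q_1$ and $h_1$ in the Hilbert cube, and let $\F_1$ and $\G_1$ consist of the coordinates of these maps. Fix a sequence $(k_j)$ taking each positive integer value infinitely often.

Given countable sets $\F_j$ and $\G_j$, enlarge them to countable sets $\F_{j+1}$ and $\G_{j+1}$ containing all functions that (2)--(4) demand for members of $\F_j$ and $\G_j$. In addition, factor $\triangle\F_j$ through a map of $X$ onto a subset $X_j'$ of the Hilbert cube with $\dim (X_j')^{k_j}\le d_{k_j}(X)$. Add the coordinates of this map to $\F_{j+1}$.

The unions $\F$ and $\G$ satisfy (1)--(4). For fixed $k$, the spaces $X_j'$ with $k_j=k$ form an inverse sequence, and $X_0$ embeds in its limit. Thus (5) follows from (2.2).
\end{proof}

Fix such families. The closure $\overline Y_0$ of $Y_0$ in $\R^{\G}$ is a compactum. We regard members of $\F$ as continuous functions on $X_0$, and members of $\G$ as continuous functions on $\overline Y_0$. By (3), each $Tf$ with $f\in\F$ is a continuous function on $Y_0$. If $D(X)=C^*(X)$, the closure $\overline X_0$ of $X_0$ in $\R^{\F}$ is also a compactum, and the members of $\F$ extend over it. Piecewise linear expressions in finitely many coordinates give, by (2):
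\begin{itemize}
\item[(2.4)] If $U$ is a neighborhood of a point $x$ in $X_0$, some $u\in\F$ with $0\le u\le1$ equals $1$ at $x$ and vanishes off $U$. The same holds for $\F$ on $\overline X_0$ when $D(X)=C^*(X)$, and for $\G$ on $\overline Y_0$.
\end{itemize}

Let $(N,R)\in\E$ and $y\in Y_0$. A finite subset $K$ of $X_0$ (or of $\overline X_0$, if $D(X)=C^*(X)$) is an \emph{$(\eps,\delta)$-support} of $y$ relative to $(N,R)$ if
$$|Tf(y)-Tf'(y)|\le\eps$$
whenever $f,f'\in\F$ satisfy $|f|,|f'|\le R$ on $N$ and $|f-f'|<\delta$ on $K$. The failure of this condition is witnessed by strict inequalities. Hence:
\begin{itemize}
\item[(2.5)] The set of all $(y,\xi_1,\dots,\xi_k)$ such that $\{\xi_1,\dots,\xi_k\}$ is an $(\eps,\delta)$-support of $y$ is closed.
\end{itemize}

Call $P\subset Y_0$ a \emph{$k$-piece} if there is a continuous map $x:P\to X_0^k$ whose graph has closure $\Gamma$ in $\overline Y_0\times X_0^k$ with finite fibers over $X_0^k$. Then $P$ embeds in $\Gamma$, and the projection $\Gamma\to X_0^k$ is closed. By (2.1):
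\begin{itemize}
\item[(2.6)] Every $k$-piece $P$ satisfies $\dim P\le\dim X_0^k$.
\end{itemize}
A subset of a $k$-piece is a $k$-piece. So a locally closed $k$-piece is a countable union of closed $k$-pieces.

\begin{lem}
Let $P\subset Y_0$ and let $x=(x_1,\dots,x_k):P\to X_0^k$ be continuous. Each of the following conditions implies that $P$ is a $k$-piece.
\begin{itemize}
\item[(A)] $T$ is linear, and for some $M$ we have $|Tf(y)|\le M\max_l|f(x_l(y))|$ for all $y\in P$ and $f\in\F$.
\item[(B)] There are $(N,R)\in\E$ and $\delta>0$ such that, for every $y\in P$, the set $\{x_1(y),\dots,x_k(y)\}$ lies in the closure of $q(N)$ and is an $(r/3,\delta)$-support of $y$ relative to $(N,R)$.
\end{itemize}
\end{lem}
\begin{proof}
Fix $\xi\in X_0^k$ and put $\Gamma_\xi=\{y\in\overline Y_0:(y,\xi)\in\Gamma\}$.

(A) Suppose $y_0,\dots,y_k\in\Gamma_\xi$ are distinct. Choose $g_j\in\G$ with $g_j(y_j)=1$ and $g_j(y_i)=0$ for $i\ne j$, and choose $f_j\in\F$ with $Tf_j=g_j$. There are real numbers $c_0,\dots,c_k$, not all zero, such that $f=\sum c_jf_j$ vanishes at $\xi_1,\dots,\xi_k$. Approximating the $c_j$ by rationals, we obtain
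$$\Big|\sum c_jg_j(y)\Big|\le M\max_l|f(x_l(y))|,\qquad y\in P.$$
Letting $(y,x(y))$ tend to $(y_i,\xi)$ gives $c_i=0$ for every $i$, a contradiction.

(B) Suppose $y_1,y_2,\ldots\in\Gamma_\xi$ are distinct. Choose $g_j\in\G$ with $\|g_j\|\le1$, $g_j(y_j)=1$ and $g_j(y_i)=0$ for $i<j$. Let $f_j$ correspond to $g_j$ by Lemma 2.3(4). The points $\xi_l$ lie in the closure of $q(N)$, so $|f_j(\xi_l)|\le R$. Hence there are $i<j$ with $|f_i(\xi_l)-f_j(\xi_l)|<\delta$ for all $l$. If $y\in P$ and $(y,x(y))$ is close enough to $(y_i,\xi)$, then
$$r/3\ge Tf_i(y)-Tf_j(y)\ge r\,(g_i(y)-g_j(y))-r/2 .$$
The right side tends to $r/2$ as $y\to y_i$, a contradiction.
\end{proof}

The counting argument in (B) is adapted from \cite[Theorem 4.2]{gkm}. Here the ball given by Lemma 2.2 takes the place of the assumption that $T$ is $c$-good.

\begin{pro}
Suppose all supports are finite and one of {\rm(a)--(c)} holds. Then $Y_0$ is a countable union of closed sets, each of which is a $k$-piece for some $k\le\sup_{y\in Y}|\supp(y)|$.
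\end{pro}
\begin{proof}
For $y\in Y_0$ let $s(y)$ be the set of all $x\in X_0$ with the following property: for every neighborhood $U$ of $x$ there are $f,f'\in\F$ which agree off $U$ and satisfy $Tf(y)\ne Tf'(y)$.

\begin{claim}
If $y=h(y^*)$, then $\varnothing\ne s(y)\subset q(\supp(y^*))$. There is a continuous function $\Psi$ on $\R^{s(y)}$, linear if $T$ is linear, such that $Tf(y)=\Psi(f|s(y))$ for all $f\in\F$.
\end{claim}
The restriction $D_p(X)\to\R^{\supp(y^*)}$ has a continuous linear section. So $Tf(y^*)$ is a continuous function of $f|\supp(y^*)$, linear if $T$ is. With $K=q(\supp(y^*))$ this gives $Tf(y)=\Psi(f|K)$ for $f\in\F$, where $\Psi$ is continuous on $\R^K$. Consequently $s(y)\subset K$.

Let $x\in K\setminus s(y)$, and let $U$ be a neighborhood of $x$ witnessing this, with $U\cap K=\{x\}$. By (2.4), two rational vectors in $\R^K$ that differ only at $x$ are restrictions of members of $\F$ that agree off $U$. So $\Psi$ takes the same value at both. By continuity, $\Psi$ does not depend on the coordinate $x$. Finally, $s(y)\ne\varnothing$ because $T(\F)$ contains the constants $0$ and $1$. $\diamondsuit$

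\begin{claim}
If an open set $U\subset X_0$ meets $s(y)$, then it meets $s(y')$ for all $y'$ near $y$.
\end{claim}
Take $f,f'\in\F$ that agree off $U$ with $Tf(y)\ne Tf'(y)$. This inequality persists at all $y'$ near $y$, and Claim 1 applies. $\diamondsuit$

By Claim 2 the sets $\{y:|s(y)|\le k\}$ are closed. For disjoint members $U_1,\dots,U_k$ of a countable base of $X_0$, put
$$P=\{y\in Y_0:|s(y)|\le k\text{ and }s(y)\cap U_l\ne\varnothing\text{ for all }l\}.$$
These countably many sets are locally closed and cover $Y_0$. If $P\neq\varnothing$, then $k\le\sup|\supp(y^*)|$. For $y\in P$ let $x_l(y)$ be the unique point of $s(y)\cap U_l$. By Claim 2 the maps $x_l$ are continuous.

In case (a), the points of $P$ satisfying the inequality in (A) with a given $M\in\N$ form a closed subset of $P$. By Claim 1 these subsets cover $P$.

In cases (b) and (c), the points of $P$ satisfying (B) with given $(N,R)\in\E$ and rational $\delta$ form a closed subset of $P$, by (2.5). These subsets cover $P$ too. Indeed, for $y=h(y^*)$ choose $(N,R)\in\E$ with $\supp(y^*)\subset N$, and use the uniform continuity of $\Psi$ on $[-R,R]^k$. In all cases Lemma 2.4 completes the proof.
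\end{proof}

When supports are infinite, we recover a continuous map by comparing approximate supports at two small scales. Claim 3 below is a variant of the intersection property of Gul'ko's supports \cite{gu}.

\begin{pro}
Suppose $D(X)=C^*(X)$, $\E=\{(X,R)\}$, and $T$ is uniformly continuous. Then $Y_0$ is a countable union of closed sets, each of which is a $k$-piece for some $k$.
\end{pro}
\begin{proof}
All supports here are subsets of $\overline X_0$ and are taken relative to $(X,R)$. An \emph{$\eps$-support} is an $(\eps,\delta)$-support for some $\delta>0$. By uniform continuity, every $y\in Y_0$ has an $\eps$-support contained in $X_0$ for every $\eps>0$.

\begin{claim}
If $K$ is an $(\eps,\delta)$-support and $L$ is an $\eta$-support of $y$, then $K\cap L$ is an $(\eps+\eta,\delta)$-support of $y$.
\end{claim}
Let $f,f'\in\F$ have norm $\le R$, with $|f-f'|<\delta$ on $K\cap L$. Choose $u\in\F$ with $0\le u\le1$, $u=1$ on $L$ and $u=0$ on $K\setminus L$. The function $f''=uf+(1-u)f'\in\F$ has norm $\le R$, equals $f$ on $L$, and satisfies $|f''-f'|<\delta$ on $K$. So $|Tf(y)-Tf''(y)|\le\eta$ and $|Tf''(y)-Tf'(y)|\le\eps$. $\diamondsuit$

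Fix $y\in Y_0$. Among the sets that are $\eps$-supports of $y$ for some $\eps<r/3$, choose one of least cardinality, $K=\{z_1,\dots,z_k\}$, with a corresponding $\eps$. Lemma 2.3(4), applied to $g=0$ and $g=1$, shows that $k\ge1$. Take a rational $\eta>0$ with $\eps+2\eta<r/3$. By Claim 3 and minimality, every $2\eta$-support of $y$ contains $K$.

Choose an $\eta$-support $L=\{z_1,\dots,z_l\}\supset K$ of $y$, with the $z_i$ distinct. Choose a rational $\delta>0$ such that $K$ is an $(r/3,\delta)$-support and $L$ is an $(\eta,\delta)$-support of $y$. Finally, choose disjoint neighborhoods $V_i$ of the $z_i$ among the closures of members of a fixed countable base of $\overline X_0$. Define two subsets of $Y_0\times V_1\times\dots\times V_l$:
\begin{itemize}
\item $(y',\xi)\in E$ if $\{\xi_1,\dots,\xi_l\}$ is an $(\eta,\delta)$-support of $y'$ and $\{\xi_1,\dots,\xi_k\}$ is an $(r/3,\delta)$-support of $y'$;
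\item $(y',\xi)\in E'$ if, for some $i\le k$, the set $\{\xi_j:j\ne i\}$ is a $(2\eta,\delta)$-support of $y'$.
\end{itemize}
Both sets are closed by (2.5), and the $V_i$ are compact. So their projections to $Y_0$ are closed, and $P=\mathrm{pr}(E)\setminus\mathrm{pr}(E')$ is locally closed. It contains $y$, because every $2\eta$-support of $y$ contains $K$.

\begin{claim}
If $y'\in P$ and $(y',\xi)\in E$, then $\xi_1,\dots,\xi_k$ belong to every $\eta$-support $L'$ of $y'$.
\end{claim}
By Claim 3, $\{\xi_1,\dots,\xi_l\}\cap L'$ is a $(2\eta,\delta)$-support of $y'$. If $\xi_i\notin L'$ for some $i\le k$, then $(y',\xi)\in E'$, which is impossible. $\diamondsuit$

Taking $L'\subset X_0$ shows that $\xi_1,\dots,\xi_k\in X_0$. Taking $L'=\{\xi_1',\dots,\xi_l'\}$ with $(y',\xi')\in E$ shows that $\xi_i=\xi_i'$ for $i\le k$, since the $V_j$ are disjoint. So $x(y')=(\xi_1,\dots,\xi_k)$ is a well-defined map from $P$ to the compactum $V_1\times\dots\times V_k$, with values in $X_0^k$. Its graph is closed, so it is continuous. By Lemma 2.4(B), $P$ is a $k$-piece. The set $P$ is determined by $k,l,\eta,\delta,V_1,\dots,V_l$, so only countably many such sets occur.
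\end{proof}

\section{Further preliminary results}
For a set $S$, let $\Z[S]$ be the free abelian group with basis $\{[s]:s\in S\}$. The next lemma is the inductive step in the proof of Theorem 1.2.

\begin{lem}
Let $Z_1,\dots,Z_m$ be compacta, let $\rho$ be a compatible metric on $Z=\prod Z_i$, and let $\eps>0$. There are compacta $X_i$, finite-to-one maps $p_i:X_i\to Z_i$ admitting continuous sections, and a closed set $W\subset\prod X_i$ such that $p=\prod p_i$ has the following properties.
\begin{itemize}
\item[(1)] For every $w\in W$ there is $i$ such that $\rho(p(w),p(w'))\le\eps$ for all $w'\in W$ with $w_i'=w_i$.
\item[(2)] There are finitely many continuous sections $\sigma_\nu$ of $p$ and integers $n_\nu$ such that $\sum n_\nu=1$ and $\sum n_\nu[\sigma_\nu(z)]\in\Z[W]$ for every $z\in Z$.
\end{itemize}
\end{lem}
Note that the individual sections in (2) may leave $W$. The terms outside $W$ have to cancel.
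\begin{proof}
Choose closed boxes $B^j=\prod_iB_i^j\subset Z$, $j=1,\dots,L$, of diameter $\le\eps$, and continuous functions $\theta_i^j:Z_i\to[0,1]$ vanishing off $B_i^j$, such that the sets
$$C^j=\{z\in Z:\theta_i^j(z_i)=1\text{ for all }i\}$$
cover $Z$. Let $\Sigma$ be a simplex with vertices $e_0,\dots,e_L$, and let $\Sigma^+$ be the face opposite to $e_0$. For $z\in Z$ let $\Sigma(z)$ be the face spanned by $e_0$ and all $e_j$ with $z\in B^j$.

Identify $\Z[\Sigma^m]$ with $\Z[\Sigma]^{\otimes m}$. Let $A\subset\Z[\Sigma]$ consist of the elements whose coefficients sum to zero. Let $J\subset\Z[\Sigma^m]$ be generated by the $m$-tuples having at least one entry in $\Sigma^+$. For $1\le j\le L$ and $z\in Z$, let $H^j(z)$ be the endomorphism of $\Z[\Sigma^m]$ induced by
$$(t_i)_{i\le m}\longmapsto\big(e_j+\theta_i^j(z_i)(t_i-e_j)\big)_{i\le m}.$$
Faces are convex, and a constant map annihilates $A$. Therefore:
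\begin{itemize}
\item[(3.1)] $H^j(z)$ preserves $J$ and $A^{\otimes m}$, and it is the identity if $z\in C^j$;
\item[(3.2)] $H^j(z)$ annihilates $A^{\otimes m}$ if $z\notin B^j$;
\item[(3.3)] $H^j(z)$ preserves $\Z[\Sigma(z)^m]$ if $z\in B^j$.
\end{itemize}
Put $o=[e_0]^{\otimes m}$ and $b^j=([e_0]-[e_j])^{\otimes m}$. Then $b^j\in A^{\otimes m}$ and $b^j-o\in J$. Define
$$c^0(z)=0,\qquad c^j(z)=c^{j-1}(z)+H^j(z)\big(b^j-c^{j-1}(z)\big),$$
and let $s(z)=o-c^L(z)$.

\begin{claim}
For every $z\in Z$, the element $s(z)$ belongs to $J\cap\Z[\Sigma(z)^m]$, and its coefficients sum to $1$.
\end{claim}
By (3.1) and induction, $c^j(z)\in A^{\otimes m}$. This gives the assertion on coefficients. By (3.2), $c^j(z)=c^{j-1}(z)$ unless $z\in B^j$. So (3.3) and induction give $c^j(z)\in\Z[\Sigma(z)^m]$.

Choose $j$ with $z\in C^j$. Then $c^j(z)=b^j\equiv o\pmod J$. If $c^{l-1}(z)\equiv o\pmod J$, then $b^l-c^{l-1}(z)\in J$, so $c^l(z)\equiv o\pmod J$ by (3.1). Hence $s(z)\in J$. $\diamondsuit$

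The $i$th component of the map inducing $H^j(z)$ depends only on $t_i$ and $z_i$. Expanding the recursion without cancelling any terms, we therefore get a finite sum
$$s(z)=\sum_\nu n_\nu\big[(\tau_{\nu1}(z_1),\dots,\tau_{\nu m}(z_m))\big],$$
where the integers $n_\nu$ do not depend on $z$ and the maps $\tau_{\nu i}:Z_i\to\Sigma$ are continuous. Let $X_i\subset Z_i\times\Sigma$ be the union over $\nu$ of the graphs of $\tau_{\nu i}$. Let $p_i$ be the projection, and put $\sigma_\nu(z)=(z_i,\tau_{\nu i}(z_i))_{i\le m}$.

Let $W$ consist of the points $(z_i,t_i)_{i\le m}\in\prod X_i$ such that all $t_i$ lie in $\Sigma(z)$ and some $t_i$ lies in $\Sigma^+$. This set is closed because the boxes $B^j$ are closed. Claim 5 gives (2).

To prove (1), let $w=(z_i,t_i)_{i\le m}\in W$ and choose $i$ with $t_i\in\Sigma^+$. For some $j\ge1$ the $j$th barycentric coordinate of $t_i$ is positive. Then $p(w')\in B^j$ for every $w'\in W$ with $w_i'=w_i$, including $w$ itself.
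\end{proof}

Below, $H^n$ denotes \v{C}ech cohomology with integer coefficients.

\begin{lem}
In the notation of Lemma $3.1$, let $C\subset F$ be closed subsets of $Z$. Put $F'=W\cap p^{-1}(F)$ and $C'=W\cap p^{-1}(C)$. Then $p^*:H^n(F,C)\to H^n(F',C')$ is injective.
\end{lem}
\begin{proof}
Put $U=F\setminus C$ and $U'=F'\setminus C'$. Let $\pi:U'\to U$ and $\bar\pi:p^{-1}(U)\to U$ be the restrictions of $p$. Both are proper and have finite fibers. So the stalks of $\pi_*\Z$ and $\bar\pi_*\Z$ at $z$ are the groups of integer-valued functions on $W\cap p^{-1}(z)$ and on $p^{-1}(z)$, respectively, and the higher direct images vanish, see \cite{br}. Thus $p^*$ is the homomorphism
$$H^n_c(U;\Z)\longrightarrow H^n_c(U;\pi_*\Z)=H^n_c(U';\Z)$$
induced by the canonical morphism $\iota:\Z\to\pi_*\Z$.

The formula $\varphi\mapsto\sum n_\nu\,\varphi\circ\sigma_\nu$ defines a morphism of sheaves $\bar\pi_*\Z\to\Z$. By Lemma 3.1(2) it vanishes, stalk by stalk, on the kernel of the restriction epimorphism $\bar\pi_*\Z\to\pi_*\Z$. So it induces a morphism $\pi_*\Z\to\Z$. Since $\sum n_\nu=1$, this morphism is a left inverse of $\iota$.
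\end{proof}

In the next lemma, surjectivity is Sternfeld's measure argument \cite{st}, and openness was noted by Levin \cite{le}. We include a proof.

\begin{lem}
Let $X_1,\dots,X_m$ be compacta, $X$ their disjoint union, and $Y\subset\prod X_i$ a closed set with projections $\pi_i:Y\to X_i$. Suppose that for every $y\in Y$ there is $i$ with $\pi_i^{-1}(\pi_i(y))=\{y\}$. Then $Tf(y)=\sum_if(\pi_i(y))$ defines an open continuous linear surjection $C_p(X)\to C_p(Y)$.
\end{lem}
\begin{proof}
The $G_\delta$-sets $S_i=\{y:\pi_i^{-1}(\pi_i(y))=\{y\}\}$ cover $Y$. For a finite signed Borel measure $\mu$ on $Y$, the map $\pi_i$ carries $\mu|S_i$ isomorphically onto the restriction of $\pi_{i*}\mu$ to $\pi_i(S_i)$. Hence
$$\|T^*\mu\|=\sum_i\|\pi_{i*}\mu\|\ge\sum_i|\mu|(S_i)\ge\|\mu\|,$$
so $T$ is onto. It also follows that $\mu$ has finite support whenever $T^*\mu$ does.

The quotient $C_p(X)/\ker T$ carries the weak topology defined by the finitely supported measures that annihilate $\ker T$. By the closed range theorem each of these is $T^*\mu$ for some $\mu$, and this $\mu$ is finitely supported. So the continuous bijection $C_p(X)/\ker T\to C_p(Y)$ has a continuous inverse.
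\end{proof}

\section{Proofs}
\textit{Proof of Theorem $1.1$.}
Let $h_1$ be a continuous map from $Y$ to a separable metrizable space. Apply Lemma 2.3 with a constant map $q_1$. By Proposition 2.5, $Y_0$ is a countable union of closed $k$-pieces with $k\le m$. By (2.6) and the countable sum theorem,
$$\dim Y_0\le\dim X_0^m\le d_m(X).$$
Since $h_1$ factors through $Y_0$, (2.3) gives $\dim Y\le d_m(X)$. The other assertions follow from Lemma 2.1. $\Box$

\medskip
\textit{Proof of Theorem $1.2$.}
We construct compacta $X_i^{(k)}$, $i\le m$, and closed sets $Y^{(k)}\subset\prod_iX_i^{(k)}$, starting with $X_i^{(0)}=Z$ and $Y^{(0)}=Z^m$. Fix a metric on each product $\prod_iX_i^{(k)}$ as it is constructed.

Given stage $k$, choose $\eps_k>0$ such that sets of diameter $\le\eps_k$ in $\prod_iX_i^{(k)}$ have images of diameter $\le2^{-k}$ at all stages $j\le k$. Apply Lemma 3.1 to the spaces $X_i^{(k)}$ and to $\eps_k$. This gives maps $p_i:X_i^{(k+1)}\to X_i^{(k)}$ and a set $W$. Put $Y^{(k+1)}=W\cap p^{-1}(Y^{(k)})$.

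Let $X_i=\varprojlim X_i^{(k)}$ and $Y=\varprojlim Y^{(k)}\subset\prod X_i$, and let $X$ be the disjoint union of the $X_i$. The fibers of the natural map $X\to Z$ are zero-dimensional, since the $p_i$ are finite-to-one. The sections of the $p_i$ yield an embedding of $Z$ in $X$. By (2.1), $\dim X^k=\dim Z^k$ for all $k$.

Let $y\in Y$. For each $k$, Lemma 3.1(1) assigns an index to the image of $y$ in $Y^{(k+1)}$. Some index $i$ occurs for infinitely many $k$. Suppose $y'\in Y$ and $y_i'=y_i$. For each of these $k$, the images of $y$ and $y'$ at every stage $j\le k$ are within $2^{-k}$ of each other. Hence $y'=y$. So Lemma 3.3 provides an open continuous linear surjection $T$, and $\supp(y)=\{y_1,\dots,y_m\}$ has exactly $m$ points.

Let $n=\dim Z^m$. Since $Y\subset X^m$, we have $\dim Y\le n$. By Alexandroff's theorem, the dimension of a finite-dimensional compactum equals its integral cohomological dimension, see \cite{dr}. So $H^n(Z^m,C)\ne0$ for some closed set $C$. Let $C^{(k)}$ and $C^{(\infty)}$ be the preimages of $C$ in $Y^{(k)}$ and $Y$. By Lemma 3.2, all homomorphisms
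$$H^n(Y^{(k)},C^{(k)})\to H^n(Y^{(k+1)},C^{(k+1)})$$
are injective. By continuity of \v{C}ech cohomology, $H^n(Y,C^{(\infty)})\ne0$. Thus $\dim Y=n$. For the last assertion take $Z=[0,1]^d$. $\Box$

\medskip
\textit{Proof of Theorem $1.3$.}
We use Arhangel'skii's factorization theorem \cite{ar}:
\begin{itemize}
\item[(4.1)] A continuous real function on a dense subspace of a product of separable metrizable spaces factors continuously through the projection of that subspace to a countable subproduct.
\end{itemize}
Let $Q=\prod_{j\ge1}[-j,j]$, with coordinate functions $a_j$. Let $a_0=0$ and $a_{-1}=\sqrt2$ be constant functions on $Q$, and give $I=\{-1,0,1,2,\dots\}$ the discrete topology. Let $\Lambda$ be a well-ordered set divided into consecutive blocks $\Lambda_\alpha$, $\alpha<\omega_1$, each of cardinality $\mathfrak c$. Put $\Lambda_{<\alpha}=\bigcup_{\beta<\alpha}\Lambda_\beta$. Points of $Q\times I^A$, where $A\subset\Lambda$, are written $y=(e,(j_\lambda))$. A function on a projection of a set is also regarded as a function on the set itself. Fix a countable dense set $\Delta\subset Q\times I^\Lambda$, which exists because $|\Lambda|=\mathfrak c$.

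We define sets $M_\alpha\subset Q\times I^{\Lambda_{<\alpha}}$, $\alpha\le\omega_1$, each containing the projection of $\Delta$. Put $M_0=Q$. At a limit stage take all points whose projections lie in the earlier sets. Given $M_\alpha$, which is separable, write $C(M_\alpha)=\{g_\lambda:\lambda\in\Lambda_\alpha\}$. For each $\lambda\in\Lambda_\alpha$ choose $c_\lambda\in[0,1]$ such that
$$v_\lambda(y)=g_\lambda(y)-a_{j_\lambda}(e)-c_\lambda$$
is irrational at every point of $\Delta$. Only countably many values of $c_\lambda$ are excluded. Let $M_{\alpha+1}$ be the set of points of $M_\alpha\times I^{\Lambda_\alpha}$ at which all $v_\lambda$, $\lambda\in\Lambda_\alpha$, are irrational. Put $Y=M_{\omega_1}$, and let $Y[A]$ denote its projection to $Q\times I^A$.

Whatever the value of $g_\lambda$, one of the choices $j_\lambda=0$, $j_\lambda=-1$ makes $v_\lambda$ irrational. Hence $Y[\Lambda_{<\alpha}]=M_\alpha$. Since $Y\supset\Delta$ is dense, (4.1) shows that every member of $C(Y)$ is some $g_\lambda$. Also by (4.1), for $\lambda\in\Lambda_\alpha$ we can fix a countable set $B_\lambda\subset\Lambda_{<\alpha}$ such that $g_\lambda$ is a continuous function on $Y[B_\lambda]$. Call $A\subset\Lambda$ \emph{saturated} if $B_\lambda\subset A$ for all $\lambda\in A$. Every countable set lies in a countable saturated set. Filling in missing coordinates block by block with $0$ or $-1$, we obtain:
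\begin{itemize}
\item[(4.2)] Let $A$ be saturated and $y\in Q\times I^A$. If for every $\lambda\in A$ the value $v_\lambda(y)$ is defined (that is, $y$ projects into $Y[B_\lambda]$) and irrational, then $y\in Y[A]$.
\end{itemize}

\begin{claim}
$\dim Y=\infty$.
\end{claim}
We use the familiar device of intersecting partitions in the Hilbert cube, compare \cite{rsw}. Fix $n$, and let $a=(a_1,\dots,a_n):Y\to\R^n$. We show that every continuous map $u:Y\to[-1,1]^n$ agrees with $a$ at some point. By (4.1), $u$ factors through $Y[A]$ for a countable saturated set $A$. Choose disjoint infinite sets $I_\lambda\subset\{n+1,n+2,\dots\}$, $\lambda\in A$.

By induction on $\lambda\in A$ we choose $\varphi_\lambda\in C(Q)$ and $j_\lambda\in I_\lambda$ with $\|\varphi_\lambda\|\le j_\lambda$, such that $v_\lambda(e,(j_\mu)_{\mu\le\lambda})$ is defined and equals $\sqrt2$ for all $e$ in the compact set
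$$F_\lambda=\{e\in Q:a_{j_\mu}(e)=\varphi_\mu(e)\text{ for all }\mu\in A,\ \mu\le\lambda\}.$$
At step $\lambda$, the set $A'=\{\mu\in A:\mu<\lambda\}$ is saturated and contains $B_\lambda$. Put $F=Q\cap\bigcap_{\mu\in A'}F_\mu$. By (4.2), $F\times\{(j_\mu)_{\mu\in A'}\}\subset Y[A']$. So $e\mapsto g_\lambda(e,(j_\mu)_{\mu\in A'})-c_\lambda-\sqrt2$ is a continuous function on $F$. Extend it to $\varphi_\lambda\in C(Q)$, and take $j_\lambda\in I_\lambda$ with $j_\lambda\ge\|\varphi_\lambda\|$. This completes the induction.

Let $F_\infty=Q\cap\bigcap_{\lambda\in A}F_\lambda$. By (4.2), $F_\infty\times\{(j_\lambda)_{\lambda\in A}\}\subset Y[A]$. So $u$ induces a continuous map $F_\infty\to[-1,1]^n$, which we extend to $\tilde u:Q\to[-1,1]^n$. Consider the self-map of $Q$ whose first $n$ coordinates form $\tilde u$, whose coordinate $j_\lambda$ is $\varphi_\lambda$ for each $\lambda\in A$, and whose other coordinates are $0$. By Schauder's theorem it has a fixed point $e$. Then $e\in F_\infty$, and $u(y)=a(y)$ for any $y\in Y$ lying over $(e,(j_\lambda)_{\lambda\in A})$.

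It follows that every continuous map $Y\to\R^n$ whose coordinates are within $1$ of those of $a$ takes the value $0$. If $\dim Y<n$, then by (2.3) the map $a$ would factor through a separable metrizable space of dimension $<n$. On such a space a map into the $n$-cube has no stable values \cite[Theorem VI 1]{hw}, a contradiction. So $\dim Y\ge n$. $\diamondsuit$

Let $\mathbb P$ be the space of irrationals and $X=(I\times\mathbb P)^\Lambda$. By (4.1) and (2.3), $\dim X=0$. Define a continuous map $S:Y\to X$ by $S(y)=(j_\lambda,v_\lambda(y))_{\lambda\in\Lambda}$.

Enumerate $I\times\Z$, and in that order place disjoint intervals $[t_{j,n},t_{j,n}+2]$ from left to right on the line. Put
$$\Phi(e,t_{j,n}+s)=a_j(e)+n+s,\qquad e\in Q,\ 0\le s\le2 .$$
Extend $\Phi$ continuously over $Q\times\R$ so that it is affine in $t$ on each gap and constant in $t$ to the left of the first interval. Each $a_j$ is bounded, so the gaps can be made long enough for $\Phi$ to be $1$-Lipschitz in $t$. Define
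$$Tf(y)=\Phi\big(e,f(S(y))\big),\qquad f\in C(X),\ y=(e,(j_\lambda))\in Y.$$
Then $T:C_p(X)\to C_p(Y)$ is uniformly continuous, and $\supp(y)=\{S(y)\}$.

Given $\lambda$, define $f(x)=t_{j,\lfloor v\rfloor}+c_\lambda+v-\lfloor v\rfloor$, where $(j,v)$ is the $\lambda$th coordinate of $x$. This function is continuous because $v$ is irrational, and $Tf=a_{j_\lambda}+c_\lambda+v_\lambda=g_\lambda$. So $T$ is onto. $\Box$

\medskip
\textit{Proof of Theorem $1.4$.}
Argue as for Theorem 1.1, using Proposition 2.5 in case (i) and Proposition 2.6 in case (ii). This gives $\dim Y\le\sup_kd_k(X)$. If $\dim X=0$, then all $d_k(X)$ are zero by Lemma 2.1.

Now let $X,Y$ be separable metrizable, with $X$ strongly countable-dimensional. Take the identity maps as $q_1$ and $h_1$ in Lemma 2.3. Then $X_0$ and $Y_0$ are homeomorphic to $X$ and $Y$. Every power $X_0^k$ is a countable union of closed finite-dimensional sets. By (2.1), so is the space $\Gamma$ associated with any $k$-piece, and hence so is the piece. Since $Y_0$ is a countable union of closed pieces, it is strongly countable-dimensional. $\Box$

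\medskip
\textit{Proof of Corollary $1.5$.}
The space $Y$ is pseudocompact by Uspenskii's theorem \cite{us}, see also \cite{gkm}. It has a countable network because $C_p(Y)$, a continuous image of $C_p(X)$, has one. So $Y$ is a compactum, and Theorem 1.4(ii) applies. $\Box$

\end{document}
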